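# The Silver dichotomy on ${}^\lambda 2$ from one inaccessible cardinal

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

We ask at what cost the following theorem of Silver [Si80] can hold with a regular uncountable cardinal $\lambda$ in place of $\omega$.

**0.1 Theorem (Silver).** A Borel equivalence relation on ${}^\omega 2$ either has countably many classes or has a perfect set of pairwise inequivalent elements.

Shelah [Sh04, §1] lifted a special case to ${}^\lambda 2$, under the weak diamond principle $(D\ell)_\lambda$. In that case, two sequences differing in exactly one coordinate are assumed to be inequivalent. The unrestricted statement is the *Silver dichotomy at $\lambda$*:

> $\mathrm{SD}(\lambda)$: $\lambda=\lambda^{<\lambda}>\aleph_0$, and every $\lambda$-Borel equivalence relation on ${}^\lambda 2$ either has at most $\lambda$ classes or has a perfect set of pairwise inequivalent elements.

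This fails in $\mathbf L$ ([FHK14], [FK15]), and it is known to require an inaccessible cardinal. Friedman [Fr14] proved it consistent with GCH, assuming that $0^\#$ exists. That has remained the best upper bound; see [KLLS16] and, recently, [CS26, §5]. One inaccessible suffices for the perfect set property of definable sets [Sc17]. However, the graph-theoretic route from such dichotomies to 0.1 is closed, since the $G_0$-dichotomy for ${}^\lambda 2$ is false [CS26].

We determine the exact strength.

**0.2 Theorem.**

1) If $\lambda$ is regular uncountable and $\theta>\lambda$ is inaccessible, then $\mathrm{Levy}(\lambda,<\theta)$ forces $\mathrm{SD}(\lambda)$. This remains true after adding any number of Cohen subsets of $\lambda$.

2) Each of "$\mathrm{SD}(\aleph_1)$" and "$\mathrm{SD}(\lambda)$ for some $\lambda$" is equiconsistent with one inaccessible cardinal.

3) "$\mathrm{SD}(\lambda)$ for every regular uncountable $\lambda$" is equiconsistent with a proper class of inaccessible cardinals.

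So the statement "a Borel equivalence relation with more than $\lambda$ classes has $2^\lambda$ classes" is consistent with $2^\lambda$ arbitrarily large. The upper bounds come from a dichotomy that needs no large cardinals and has the same hypothesis on $\lambda$ as Shelah's theorem.

**0.3 Theorem.** Assume $(D\ell)_\lambda$, and let $E$ be a Borel equivalence relation on ${}^\lambda 2$ of rank $\alpha$. Then exactly one of the following holds:

- $(a)$ $E$ has a perfect set of pairwise inequivalent elements;
- $(b)$ in every extension by a $\lambda$-complete forcing, $E$ has at most $|\beth_{\alpha+1}(\lambda)^{\mathbf V}|$ classes.

The tools are in §1, and 0.3 is proved in §2, in a stronger form about the sections of an arbitrary Borel set. The models are built in §3. In §4 we give the lower bounds and show that the iterated power sets in 0.3 cannot be avoided. Singular cardinals are not treated; see 4.4.

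Three earlier ideas are used.

- Comparing two mutually generic values of a name goes back to the forcing proofs of 0.1, and appears in [Sh04, §1] and [Fr14]. The word "pinned" is from [Ka08].
- The construction of a perfect set from $(D\ell)_\lambda$ is that of [Sh04, §1].
- Counting names for Borel sets of bounded rank is due, for $\lambda=\omega$, to Stern [St84]; see also [Hj98] and [LZ20].

Our point is that Stern's count works at every regular $\lambda$ and does not depend on the size of the forcing. It can therefore take the place of $0^\#$.

**Notation.** $\lambda$ is always regular and uncountable. We put $\beth_0(\lambda)=\lambda$. In a forcing notion, $p\le q$ means that $q$ is stronger. A forcing is *$\lambda$-complete* if every increasing sequence of length $<\lambda$ has an upper bound. Such a forcing adds no sequences of length $<\lambda$, so other $\lambda$-complete forcings stay $\lambda$-complete. A *$\lambda$-complete extension* is a generic extension by such a forcing; $\mathbf V$ itself counts as one. $\mathrm{Add}(\lambda,\mu)$ adds $\mu$ Cohen subsets of $\lambda$.

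**0.4 Definition.**

1) The *atomic formulas* in a variable $x$ are $\mathsf T$, $\mathsf F$ and "$x(i)=1$" for $i<\lambda$. They have rank $0$. If $\Gamma$ is any set of formulas, then $\mathsf N\Gamma$ is a formula, meaning "no member of $\Gamma$ holds". Its rank is the least nonzero ordinal above the ranks of all members of $\Gamma$. Formulas in finitely many variables are defined in the same way. The variables range over ${}^\lambda 2$, and satisfaction is absolute. Negation and arbitrary conjunctions and disjunctions are expressible by $\mathsf N$.

2) A formula is *Borel* if it has at most $\lambda$ subformulas. Its rank is then $<\lambda^+$. If $\lambda^{<\lambda}=\lambda$, the Borel formulas define exactly the $\lambda$-Borel sets, that is, the sets generated from the basic open sets by complements and unions of size $\lambda$. A Borel set is always given by a fixed formula. This formula determines its rank and its interpretation in extensions.

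3) $\mathcal F_\alpha$ is the set of all formulas of rank $\le\alpha$ in the variable $y$, Borel or not.

**0.5 Definition.** $(D\ell)_\lambda$ says that there are families $\mathcal P_\delta\subseteq\mathcal P(\delta)$ of size $<\lambda$, for $\delta<\lambda$, such that for every $X\subseteq\lambda$ the set $\{\delta: X\cap\delta\in\mathcal P_\delta\}$ is stationary.

This principle implies $\lambda^{<\lambda}=\lambda$. It holds if $\diamondsuit_\lambda$ holds, if $\lambda$ is inaccessible, or if $\lambda=\lambda^{<\lambda}\ge\beth_\omega$ [Sh00].

**0.6 Definition.** A set $Q\subseteq{}^\lambda 2$ is *perfect* if it has the form $\{\bigcup_{\delta<\lambda}t_{\eta\restriction\delta}:\eta\in{}^\lambda 2\}$, where:

- $(a)$ $t_s\in{}^{<\lambda}2$ for each $s\in{}^{<\lambda}2$;
- $(b)$ $t_{s^\frown\langle0\rangle}$ and $t_{s^\frown\langle1\rangle}$ are incomparable extensions of $t_s$;
- $(c)$ $t_s=\bigcup_{\delta<\ell g(s)}t_{s\restriction\delta}$ when $s$ has limit length.

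These are the bodies of the $<\lambda$-closed subtrees of ${}^{<\lambda}2$ that split above every node. In $\lambda$-complete extensions, $Q$ is reinterpreted through the same $t_s$. If $\lambda^{<\lambda}=\lambda$, membership in $Q$ is given by the Borel formula $\bigwedge_{\delta<\lambda}\bigvee_{s\in{}^\delta2}(t_s\subseteq x)$.

**0.7 Fact.** $|\mathcal F_\alpha|\le\beth_{\alpha+1}(\lambda)$.

*Proof.* There are $\lambda$ atomic formulas. Any other member of $\mathcal F_\alpha$ is determined by a subset of $\bigcup_{\beta<\alpha}\mathcal F_\beta$. By induction, that union has size at most $\beth_\alpha(\lambda)$. $\square$

## §1 Formulas and forcing

The first claim says that a Borel statement needs only $\lambda$ dense sets.

**1.1 Claim.** Assume

- $(a)$ $\mathbb P$ is a forcing notion and $\bar\tau=\langle\tau_k:k<n\rangle$ are $\mathbb P$-names for members of ${}^\lambda2$;
- $(b)$ $\psi$ is a Borel formula and $p\Vdash\psi(\bar\tau)$.

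Then there is a family $\mathcal D$ of at most $\lambda$ dense open subsets of $\mathbb P$ with the following property. Suppose $g\subseteq\mathbb P$ is a chain that contains $p$ and meets every member of $\mathcal D$. Then $g$ decides every $\tau_k(i)$, and the resulting sequences $\bar\tau[g]$ satisfy $\psi$. The chain $g$ may lie in a forcing extension of $\mathbf V$.

*Proof.* Put into $\mathcal D$:

- for each $k<n$ and $i<\lambda$, the set of conditions deciding $\tau_k(i)$;
- for each subformula $\mathsf N\Gamma$ of $\psi$, the set $D_\Gamma$ of conditions that either force $\mathsf N\Gamma(\bar\tau)$ or force $\chi(\bar\tau)$ for some particular $\chi\in\Gamma$.

These sets are dense and open. We show, by induction on the subformula $\chi$ of $\psi$, that $\chi(\bar\tau[g])$ holds iff some member of $g$ forces $\chi(\bar\tau)$. Forcing is computed in $\mathbf V$ throughout. The atomic case is the definition of $\bar\tau[g]$.

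Suppose that a member of $g$ forces $\mathsf N\Gamma$. As $g$ is a chain, no member of $g$ forces a formula from $\Gamma$. By induction, no formula from $\Gamma$ holds.

Conversely, suppose that no formula from $\Gamma$ holds, and take $q\in g\cap D_\Gamma$. By induction $q$ forces no formula from $\Gamma$, so it forces $\mathsf N\Gamma$. $\square$

The following absoluteness is well known; see for example [Lü12].

**1.2 Claim.** If $\psi$ is a Borel formula and $\bar\eta$ is a finite sequence from ${}^\lambda2$, then $(\exists\bar x)\psi(\bar x,\bar\eta)$ has the same truth value in all $\lambda$-complete extensions. Hence so does $(\forall\bar x)\psi(\bar x,\bar\eta)$.

*Proof.* A witness in $\mathbf V$ remains a witness. Suppose $\mathbb P$ is $\lambda$-complete and $p\Vdash\psi(\bar\tau,\bar\eta)$. Build in $\mathbf V$ an increasing sequence of length $\lambda$ that starts at $p$ and meets the dense sets of 1.1. It yields a witness in $\mathbf V$. $\square$

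In particular, a Borel equivalence relation remains an equivalence relation in $\lambda$-complete extensions. If $\lambda^{<\lambda}=\lambda$, a perfect set of pairwise inequivalent elements also remains one.

The next claim is our form of Stern's lemma. Note that the set $\mathcal F_\alpha$ does not depend on $\mathbb P$ or $\tau$.

**1.3 Claim.** Assume

- $(a)$ $\varphi(x,y)$ is a formula of rank $\le\alpha$;
- $(b)$ $\mathbb P$ is a forcing notion and $\tau$ is a $\mathbb P$-name for a member of ${}^\lambda2$.

Then there are formulas $\varphi_p\in\mathcal F_\alpha$, for $p\in\mathbb P$, such that for every forcing extension $\mathbf W$ of $\mathbf V$ and every $\nu\in({}^\lambda2)^{\mathbf W}$,
$$\varphi_p(\nu)\iff\mathbf W\models\text{“}p\Vdash_{\mathbb P}\varphi(\tau,\nu)\text{”}.$$

*Proof.* Define $\varphi_p$ in $\mathbf V$ by recursion on $\varphi$.

- If $\varphi$ is $\mathsf T$, $\mathsf F$ or "$y(i)=1$", let $\varphi_p=\varphi$.
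- If $\varphi$ is "$x(i)=1$", let $\varphi_p$ be $\mathsf T$ when $p\Vdash\tau(i)=1$, and $\mathsf F$ otherwise.
- If $\varphi=\mathsf N\Gamma$, let $\varphi_p=\mathsf N\{\psi_q:\psi\in\Gamma,\ q\ge p\}$.

By induction, the rank of $\varphi_p$ is at most the rank of $\varphi$.

The equivalence is also proved by induction. In the atomic case, whether $p$ forces $\tau(i)=1$ is the same over $\mathbf V$ and over $\mathbf W$. For $\varphi=\mathsf N\Gamma$, work in $\mathbf W$. The condition $p$ forces $\varphi(\tau,\nu)$ iff there are no $\psi\in\Gamma$ and $q\ge p$ with $q\Vdash\psi(\tau,\nu)$. By induction, this says that none of the formulas $\psi_q(\nu)$ holds, which is $\varphi_p(\nu)$. $\square$

## §2 The dichotomy without large cardinals

The classes of an equivalence relation are its sections. So the following is more general than 0.3.

**2.1 Claim.** Assume

- $(a)$ $(D\ell)_\lambda$ holds;
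- $(b)$ $\varphi(x,y)$ is a Borel formula of rank $\alpha$, and $R_\eta$ denotes the section $\{\nu:\varphi(\eta,\nu)\}$.

Then exactly one of the following holds:

- $(A)$ there is a perfect set $Q$ such that, in every $\lambda$-complete extension, distinct members of $Q$ have distinct sections;
- $(B)$ in every $\lambda$-complete extension, every section $R_\eta$ is defined by a formula from $(\mathcal F_\alpha)^{\mathbf V}$.

*Proof.* Let $\mathbb P$ be $\lambda$-complete and let $\tau$ be a $\mathbb P$-name for a member of ${}^\lambda2$. Write $\tau^0,\tau^1$ for the copies of $\tau$ on the two factors of $\mathbb P\times\mathbb P$. Call $p\in\mathbb P$ *pinned* (for $\tau$) if
$$(p,p)\Vdash R_{\tau^0}=R_{\tau^1}.$$

**Stage A.** *If $(q,r)\Vdash R_{\tau^0}=R_{\tau^1}$, then $q$ is pinned.*

Let $G\times G'$ be generic with $q\in G\cap G'$. Let $H\subseteq\mathbb P$ be generic over $\mathbf V[G\times G']$ with $r\in H$. Then $R_{\tau[G]}=R_{\tau[H]}$ holds in $\mathbf V[G\times H]$.

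This equality is a universal statement with a Borel matrix, and $\mathbb P$ is $\lambda$-complete in $\mathbf V[G\times H]$. By 1.2 it also holds in $\mathbf V[G\times G'\times H]$. For the same reason, $R_{\tau[G']}=R_{\tau[H]}$ holds there. So $R_{\tau[G]}=R_{\tau[G']}$ holds in that model, and therefore in $\mathbf V[G\times G']$.

**Stage B.** *If there are $\mathbb P$, $\tau$ and $p$ such that no $q\ge p$ is pinned, then $(A)$ holds.*

By Stage A, $(p,p)\Vdash R_{\tau^0}\ne R_{\tau^1}$. So there is a $(\mathbb P\times\mathbb P)$-name $\sigma$ for a member of ${}^\lambda 2$ such that

$(*)_1$ $\quad(p,p)$ forces that exactly one of $\varphi(\tau^0,\sigma)$ and $\varphi(\tau^1,\sigma)$ holds.

The forced statement is a Borel formula in $\tau^0,\tau^1,\sigma$. Let $\langle D_i:i<\lambda\rangle$ list the dense open subsets of $\mathbb P\times\mathbb P$ that 1.1 gives for it.

Code pairs of sequences by interleaving them. Then $(D\ell)_\lambda$ gives sets $\mathcal S_\delta\subseteq{}^\delta2\times{}^\delta2$ of size $<\lambda$, for limit $\delta<\lambda$, such that

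$(*)_2$ $\quad$ for all $\eta,\nu\in{}^\lambda2$ there are unboundedly many $\delta$ with $(\eta\restriction\delta,\nu\restriction\delta)\in\mathcal S_\delta$.

By induction on $\delta<\lambda$ we choose $p_s\in\mathbb P$ and $t_s\in{}^{<\lambda}2$, for all $s\in{}^\delta2$, such that:

- $(i)$ $p_\emptyset=p$, and $s\subseteq s'$ implies $p_s\le p_{s'}$;
- $(ii)$ the $t_s$ are as in 0.6, and $p_s\Vdash t_s\subseteq\tau$;
- $(iii)$ if $\delta$ is a limit, $(s,s')\in\mathcal S_\delta$, $s\ne s'$ and $i<\delta$, then $(p_s,p_{s'})\in D_i$.

Start with $t_\emptyset=\emptyset$. At a successor step, note that $(p_s,p_s)\Vdash\tau^0\ne\tau^1$. So two extensions of $p_s$ force different values to some $\tau(j)$, and necessarily $j\ge\ell g(t_s)$. Strengthen both so that they decide $\tau\restriction(j+1)$. This gives $p_{s^\frown\langle\ell\rangle}$ and $t_{s^\frown\langle\ell\rangle}$ for $\ell<2$.

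At a limit $\delta$, let $t_s$ be the union of its predecessors. Give each $s\in{}^\delta2$ a provisional condition bounding $\langle p_{s\restriction\gamma}:\gamma<\delta\rangle$. There are fewer than $\lambda$ triples $(s,s',i)$ as in $(iii)$. Go through them one at a time, each time strengthening the current conditions at $s$ and $s'$ so that the pair lies in $D_i$. At limit points of this list take upper bounds, by $\lambda$-completeness. The final conditions are the $p_s$. They satisfy $(iii)$ because the $D_i$ are open.

By $(*)_2$ and $(iii)$,

$(*)_3$ $\quad$ for all distinct $\eta,\nu\in{}^\lambda2$ and all $i<\lambda$, there is $\delta$ with $(p_{\eta\restriction\delta},p_{\nu\restriction\delta})\in D_i$.

Since ${}^{<\lambda}2$ has size $\lambda$, the statement $(*)_3$ has the form $(\forall\eta,\nu)\psi(\eta,\nu)$ with $\psi$ Borel. By 1.2 it holds in every $\lambda$-complete extension.

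Let $f(\eta)=\bigcup_\delta t_{\eta\restriction\delta}$, and let $Q$ be the range of $f$. Take distinct $\eta,\nu$ in any $\lambda$-complete extension. The chain
$$g=\{(p_{\eta\restriction\delta},p_{\nu\restriction\delta}):\delta<\lambda\}$$
contains $(p,p)$ and meets every $D_i$. By $(ii)$, $\tau^0[g]=f(\eta)$ and $\tau^1[g]=f(\nu)$. By 1.1 and $(*)_1$, the sequence $\sigma[g]$ belongs to exactly one of $R_{f(\eta)}$ and $R_{f(\nu)}$. So $(A)$ holds.

**Stage C.** *If the pinned conditions are dense for every $\mathbb P$ and $\tau$, then $(B)$ holds.*

Let $\mathbb P$ be $\lambda$-complete, let $G\subseteq\mathbb P$ be generic, and let $\eta=\tau[G]\in{}^\lambda2$. Choose a pinned $p\in G$. If $G'\ni p$ is generic over $\mathbf V[G]$, then $G\times G'$ is generic over $\mathbf V$ and contains $(p,p)$. Hence
$$\mathbf V[G]\models\text{“}p\Vdash_{\mathbb P}R_\eta=R_\tau\text{”}.$$
So for every $\nu\in({}^\lambda2)^{\mathbf V[G]}$, the condition $p$ decides $\varphi(\tau,\nu)$ over $\mathbf V[G]$, and gives it the truth value of $\varphi(\eta,\nu)$. Applying 1.3 with $\mathbf W=\mathbf V[G]$, we get
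$$\nu\in R_\eta\iff\varphi_p(\nu).$$
Here $\varphi_p\in(\mathcal F_\alpha)^{\mathbf V}$, as required.

**Stage D.** *$(A)$ and $(B)$ do not both hold.*

Force with $\mathrm{Add}(\lambda,\chi)$, where $\chi=\beth_{\alpha+1}(\lambda)^+$. As $\lambda^{<\lambda}=\lambda$, cardinals are preserved. In the extension, $(A)$ gives at least $\chi$ distinct sections, while $(B)$ and 0.7 give fewer. $\square$

**Proof of 0.3.** Apply 2.1 to the formula defining $E$. By 1.2, clause $(A)$ is equivalent to 0.3$(a)$. By 0.7, clause $(B)$ implies 0.3$(b)$. The argument of Stage D shows that 0.3$(a)$ and 0.3$(b)$ are incompatible. $\square$

**2.2 Conclusion.** Assume $(D\ell)_\lambda$. Let $\mathbf W$ be a $\lambda$-complete extension in which $\beth_{\lambda^+}(\lambda)^{\mathbf V}$ has size $\lambda$. Then in $\mathbf W$, every equivalence relation defined by a Borel formula of $\mathbf V$ either has at most $\lambda$ classes or has a perfect set of pairwise inequivalent elements.

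*Proof.* Apply 2.1 and 0.7 in $\mathbf V$, where the formula has rank $<\lambda^+$. $\square$

So the dichotomy for ground model codes has no large cardinal strength. The inaccessible is needed only to catch the new codes.

## §3 Collapsing an inaccessible: positive results

Here $\mathrm{Levy}(\lambda,<\theta)$ is the set of functions $p$ whose domain is a subset of $\theta\times\lambda$ of size $<\lambda$, with $p(\gamma,i)<\gamma$. Its coordinate $\gamma=2$ is a copy of $\mathrm{Add}(\lambda,1)$. We use the standard fact that $\mathrm{Add}(\lambda,1)$ forces $\diamondsuit_\lambda$ for every regular uncountable $\lambda$.

**3.1 Claim.** Assume

- $(a)$ $\theta>\lambda$ is inaccessible and $\mu$ is any cardinal, possibly $0$;
- $(b)$ $\mathbb P=\mathrm{Levy}(\lambda,<\theta)\times\mathrm{Add}(\lambda,\mu)$.

Then in $\mathbf V^{\mathbb P}$:

- $(\alpha)$ $\lambda^{<\lambda}=\lambda$ and $\lambda^+=\theta$;
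- $(\beta)$ $2^\lambda=\theta$ if $\mu=0$, and $2^\lambda=\mu$ if $\mu=\mu^{<\theta}\ge\theta$;
- $(\gamma)$ every Borel $R\subseteq{}^\lambda2\times{}^\lambda2$ either has at most $\lambda$ distinct sections, or has pairwise distinct sections on some perfect set;
- $(\delta)$ $\mathrm{SD}(\lambda)$ holds.

*Proof.* The forcing is $\lambda$-complete, and it is $\theta$-c.c. by the $\Delta$-system lemma. It collapses every cardinal in $(\lambda,\theta)$ to $\lambda$. Clause $(\alpha)$ follows, and $(\beta)$ is the usual count of names. Clause $(\delta)$ is a special case of $(\gamma)$, so it remains to prove $(\gamma)$.

Let $G\subseteq\mathbb P$ be generic, and let $\varphi(x,y)\in\mathbf V[G]$ be a Borel formula defining $R$. Choose $b\subseteq\lambda$ in $\mathbf V[G]$ that codes $\varphi$ together with an enumeration of its subformulas. By the $\theta$-c.c., there are an ordinal $\gamma\in(\lambda,\theta)$ and a set $u\subseteq\mu$ in $\mathbf V$, with $|u|<\theta$, such that
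$$b\in\mathbf V_1=\mathbf V[G\cap\mathbb P_1],\qquad\text{where }\mathbb P_1=\mathrm{Levy}(\lambda,<\gamma)\times\mathrm{Add}(\lambda,u).$$
The model $\mathbf V_1$ has the following properties.

$(*)_1$ $\quad\varphi$ is a Borel formula in $\mathbf V_1$, say of rank $\alpha$.

$(*)_2$ $\quad\mathbf V_1\models\diamondsuit_\lambda$. Indeed, $\mathbb P_1$ is the product of a $\lambda$-complete forcing and $\mathrm{Add}(\lambda,1)$, and we may take the Cohen factor last.

$(*)_3$ $\quad\theta$ is inaccessible in $\mathbf V_1$, as $|\mathbb P_1|<\theta$. Hence $\beth_{\alpha+1}(\lambda)^{\mathbf V_1}<\theta$.

$(*)_4$ $\quad\mathbf V[G]$ is a $\lambda$-complete extension of $\mathbf V_1$, by the remaining coordinates of $\mathbb P$.

Apply 2.1 in $\mathbf V_1$. If $(A)$ holds, then by $(*)_4$ it gives the required perfect set in $\mathbf V[G]$. If $(B)$ holds, then every section of $R$ in $\mathbf V[G]$ is defined by a member of $(\mathcal F_\alpha)^{\mathbf V_1}$. By 0.7 and $(*)_3$, this set of formulas has size at most $\lambda$ in $\mathbf V[G]$. $\square$

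**3.2 Remark.**

1) The forcing in 3.1 is $<\lambda$-directed closed. So if $\lambda$ is a supercompact cardinal made indestructible as in [La78], then $\mathrm{SD}(\lambda)$ holds with $\lambda$ supercompact.

2) The proofs of §1–§3 apply equally to ${}^\lambda\lambda$, with atomic formulas "$x(i)=j$".

**3.3 Claim.** If a proper class of inaccessible cardinals is consistent, then so is GCH together with $\mathrm{SD}(\lambda)$ for every regular uncountable $\lambda$.

*Proof.* If there is an inaccessible limit of inaccessibles, cut the universe at the least one. So we may assume that there is none. Let $\langle\theta_\xi:\xi\in\mathrm{Ord}\rangle$ list the inaccessibles in increasing order. For limit $\xi$, the cardinal $\mu_\xi=\sup_{\zeta<\xi}\theta_\zeta$ is singular and smaller than $\theta_\xi$.

Define an iteration with full support by
$$\mathbb P_{\xi+1}=\mathbb P_\xi*\mathrm{Levy}(\lambda_\xi,<\theta_\xi).$$
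Here $\lambda_0=\aleph_1$ and $\lambda_{\xi+1}=\theta_\xi$. For limit $\xi$, $\lambda_\xi$ is the successor of $\mu_\xi$ as computed in $\mathbf V^{\mathbb P_\xi}$.

By induction, $|\mathbb P_\xi|<\theta_\xi$. So in $\mathbf V^{\mathbb P_\xi}$ the cardinal $\lambda_\xi$ is regular uncountable, and $\theta_\xi$ is an inaccessible above it. By 3.1, $\mathrm{SD}(\lambda_\xi)$ and $\lambda_\xi^+=\theta_\xi$ hold in $\mathbf V^{\mathbb P_{\xi+1}}$.

The rest of the iteration is $\theta_\xi$-complete. So, as usual for such class iterations, the final extension satisfies ZFC and has the same $\mathcal H(\theta_\xi)$ as $\mathbf V^{\mathbb P_{\xi+1}}$. Since $\mathrm{SD}(\lambda)$ is a statement about $\mathcal H(\lambda^+)$, every $\mathrm{SD}(\lambda_\xi)$ holds in the final model.

The uncountable cardinals of the final model are the $\lambda_\xi$ and the singular cardinals $\mu_\xi$. So all regular uncountable cardinals have been treated. Each of them satisfies $\lambda^{<\lambda}=\lambda$, and GCH follows. $\square$

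## §4 Negative results

A single family of examples gives both the known lower bound for $\mathrm{SD}(\lambda)$ and the optimality of 2.2. Define transitive sets $\mathbf P_\beta$ by $\mathbf P_0=\lambda$ and $\mathbf P_{\beta+1}=\mathcal P(\mathbf P_\beta)$, with unions at limits. For $a\subseteq\lambda$, the set $\mathbf P_\beta\cap\mathbf L[a]$ is the version of $\mathbf P_\beta$ computed in $\mathbf L[a]$. So it does not change in forcing extensions.

**4.1 Claim.** Assume $\lambda=\lambda^{<\lambda}$, $a\subseteq\lambda$ and $\alpha<\lambda^+$. Then there is a Borel equivalence relation $E_{a,\alpha}$ such that, in every $\lambda$-complete extension:

- $(\alpha)$ apart from one class, the classes correspond bijectively to the sets $z\in\mathbf P_\alpha\cap\mathbf L[a]$ whose transitive closure has size $\le\lambda$;
- $(\beta)$ there is no perfect set of pairwise inequivalent elements.

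*Proof.* Fix a coding in which $w\in{}^\lambda2$ describes a binary relation $\in_w$ on $\lambda$ and two distinguished elements $e_w,e'_w$. Being a code of a well-founded extensional model of $\mathrm{ZF}^-$ is a Borel property of $w$. Indeed, quantifiers over $\lambda$ become disjunctions of size $\lambda$, and well-foundedness is a conjunction over the $\lambda^{\aleph_0}=\lambda$ possible descending sequences.

For such $w$, let $\pi_w$ be the transitive collapse. For $k,k'<\lambda$ and $\beta\le\alpha$, the following are Borel properties of such codes $w,w'$:

- $\pi_w(k)=s$, for a fixed $s\subseteq\lambda$;
- $\pi_w(k)\in\mathbf P_\beta$;
- $\pi_w(k)=\pi_{w'}(k')\in\mathbf P_\beta$.

The first is proved by $\in$-induction on $s$. The other two are proved by induction on $\beta$. At successor stages one quantifies over the members of $k$ and $k'$, and at limits one takes a disjunction.

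Let $B$ be the Borel set of such codes $w$ for which
$$\pi_w(e'_w)=a,\qquad \pi_w(e_w)\in\mathbf P_\alpha,\qquad(\lambda,\in_w)\models e_w\in\mathbf L[e'_w].$$
Declare $w,w'$ equivalent if both lie outside $B$, or both lie in $B$ and $\pi_w(e_w)=\pi_{w'}(e_{w'})$. These formulas keep their meaning in $\lambda$-complete extensions, since no new $\omega$-sequences are added. Work in any such extension.

If $w\in B$, then $\pi_w(e_w)\in\mathbf L[a]$ by the absoluteness of constructibility, and its transitive closure has size $\le\lambda$. Conversely, let $z$ be as in $(\alpha)$. Take an elementary submodel of size $\lambda$ of a large $\mathcal H(\chi)$ that includes the transitive closure of $\{z,a\}$. Its collapse fixes $z$ and $a$, so it is coded by some $w\in B$ with $\pi_w(e_w)=z$. This proves $(\alpha)$.

Suppose there were a perfect set of inequivalent elements. Force further with $\mathrm{Add}(\lambda,\chi)$, where $\chi$ is regular and $\chi>|\mathbf P_\alpha\cap\mathbf L[a]|$. By 1.2 there would then be at least $\chi$ classes, contradicting $(\alpha)$. This proves $(\beta)$. $\square$

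**4.2 Conclusion.**

1) If $\mathrm{SD}(\lambda)$ holds, then $\lambda^+$ is inaccessible in $\mathbf L$.

2) Let $\mathbf W$ be a $\lambda$-complete extension of $\mathbf L$. The following are equivalent:

- $(a)$ in $\mathbf W$, the Silver dichotomy holds for every equivalence relation defined by a Borel formula of $\mathbf L$;
- $(b)$ $\beth_{\lambda^+}(\lambda)^{\mathbf L}$ has size $\lambda$ in $\mathbf W$.

*Proof.* 1) Otherwise $\lambda^+$ is the successor in $\mathbf L$ of some $\mu\ge\lambda$. Let $a\subseteq\lambda$ code a well-ordering of $\lambda$ of type $\mu$. Then $(\lambda^+)^{\mathbf L[a]}=\lambda^+$, so $\mathcal P(\lambda)\cap\mathbf L[a]$ has size at least $\lambda^+$. By 4.1, the relation $E_{a,1}$ contradicts $\mathrm{SD}(\lambda)$.

2) As $\diamondsuit_\lambda$ holds in $\mathbf L$, clause $(b)$ implies $(a)$ by 2.2.

Assume $(a)$. Suppose that $\mathbf P_\alpha\cap\mathbf L$ has size $>\lambda$ in $\mathbf W$ for some $\alpha<(\lambda^+)^{\mathbf L}$, and take the least such $\alpha$. Since $|\alpha|\le\lambda$, it is a successor $\beta+1$. Every member of $\mathbf P_\alpha\cap\mathbf L$ is a subset of the transitive set $\mathbf P_\beta\cap\mathbf L$, which has size $\lambda$ in $\mathbf W$. By 4.1, applied in $\mathbf L$, the relation $E_{\emptyset,\alpha}$ contradicts $(a)$.

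So $\beth_\alpha(\lambda)^{\mathbf L}$ has size $\lambda$ in $\mathbf W$ for every $\alpha<(\lambda^+)^{\mathbf L}$. Taking $\alpha=1$, the same is true of $(\lambda^+)^{\mathbf L}$. Hence the supremum of these ordinals also has size $\lambda$, which is $(b)$. $\square$

**Proof of 0.2.** Part 1) is 3.1. Part 2) follows from 3.1 with $\lambda=\aleph_1$ and from 4.2(1). For part 3), one direction is 3.3. In the other, 4.2(1) makes the successor of every regular uncountable cardinal inaccessible in $\mathbf L$. $\square$

**4.3 Remark.** "Borel" cannot be weakened to $\Delta^1_1$ in 0.2. Equality of order type for well-orderings of $\lambda$ is a counterexample in ZFC [FHK14].

**4.4 Question.** Let $\lambda$ be a strong limit cardinal of countable cofinality. Is the Silver dichotomy for $\lambda$-Borel equivalence relations on ${}^\omega\lambda$ provable in ZFC? For work on this case see [Sh04, §3–§4] and [DS18]. Our argument does not settle it, since 1.2 and Stage B of 2.1 use the regularity of $\lambda$.
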